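\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\rT}{\mathrm T}
\newcommand{\rC}{\mathrm C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\E}[1]{\mathbf E\left[#1\right]}
\newcommand{\p}[1]{\mathbf P\left\{#1\right\}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\seg}[2]{[\![#1,#2]\!]}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\inn}{int}

\begin{document}

\title{Every tree is determined by the law of its cut-tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60C05. Secondary: 05C05, 05C60, 60B10}

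\begin{abstract}
Cut a measured $\R$-tree at the points of a Poisson process, at unit rate per
unit length. The cut-tree records the genealogy and the masses of the fragments,
but not how they fit together. Earlier reconstructions of a tree from its
cut-tree concern special random trees, and require this missing information to be
supplied. We prove that the \emph{law} of the genealogy alone determines the tree.
This holds for every complete separable measured $\R$-tree, with no assumption of
compactness, self-similarity or general position. The laws at pairs of times
suffice, whereas the laws at single times do not. The inverse is continuous: if
the cut-trees of a sequence of trees converge in law to the cut-tree of $T$, then
the trees converge to $T$ in the Gromov--Prokhorov sense.

We then consider random trees, and average over the tree as well as the cuts. Here
one cut-tree is not enough: we construct a random tree which is not the Brownian
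continuum random tree, but whose cut-tree is. Two are enough: a tree whose measure
has full support is almost surely determined by two independent fragmentations
observed on a common sample of points.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cutting a tree into pieces}

Take a finite tree and delete its edges one at a time, in uniformly random order.
Each deletion splits a component in two. The history of these splits is a rooted
binary tree, the \emph{cut-tree}, which has a leaf for each vertex of the original.
The depth of a leaf is the number of cuts needed to isolate the corresponding
vertex, a quantity whose study goes back to Meir and Moon~\cite{MM}. The whole
genealogy was first considered by Bertoin~\cite{Fires}.

In the continuum, one starts from an $\R$-tree with a probability measure and lets
cuts fall at unit rate per unit length. Aldous and Pitman~\cite{AP} did this for the
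Brownian continuum random tree (CRT), and obtained the standard additive coalescent
by reversing time. Bertoin and Miermont~\cite{BM} defined the cut-tree of this
fragmentation and showed that it is again a Brownian CRT. Analogous identities,
with cuts at branchpoints, hold for stable trees~\cite{Die} and for inhomogeneous
continuum random trees~\cite{BW1}.

\subsection{Reconstruction, with and without routings}

How much of a tree can be recovered from its cut-tree? One realization of the
cut-tree shows which fragments were separated by each cut, but not the points at
which they were joined. For the Brownian CRT, Broutin and Wang~\cite{BW2} resample
these points and obtain a tree with the correct joint law. Addario-Berry,
Dieuleveut and Goldschmidt~\cite{ADG} record them as additional data, called
\emph{routings}, and prove that Brownian and stable trees are almost surely
determined by their cut-trees and routings. Related reconstructions of the Brownian
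CRT appear in \cite{BrMa,KT}. All of these rely on the exact law of the tree.

The authors of \cite{ADG} ask for a general theory. In their Questions 3, 5 and 7
they ask which trees can be reconstructed, what can be said about a fixed tree, and
whether reconstruction is stable, so that limit theorems could be transferred from
cut-trees to trees. We take up these questions at the level of laws, where it turns
out that routings are unnecessary. Our results are as follows.
\begin{itemize}
\item Every measured $\R$-tree is determined, up to isometry, by the law of its
cut-tree (Theorem~\ref{thm:main}). When the branches of the cut-tree are infinite,
the same statement holds for the partition-valued fragmentation. If the measure has
full support, even the law of the ranked masses of the fragments determines the
tree (Theorem~\ref{thm:masses}).
\item A sequence of trees converges to $T$ if and only if their fragmentations
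converge in law to that of $T$. Convergence of cut-trees, whether discrete or
continuous, implies convergence of trees, and no tightness has to be checked
(Theorem~\ref{thm:cont}).
\item These statements fail if one also averages over a random tree. There are
non-Brownian random trees with exactly the Aldous--Pitman fragmentation, and hence
with a Brownian cut-tree (Theorem~\ref{thm:fake}).
\item For trees with full support, a second fragmentation repairs this failure. Two
independent fragmentations, observed on the same sample, determine the tree almost
surely and characterize convergence in law to it (Theorem~\ref{thm:two}).
\end{itemize}
We always cut according to length. Cutting at branchpoints, which is how stable
trees are treated in \cite{ADG,Die}, is not covered.

The idea behind the main theorem is easiest to see for a finite tree $T$. Let
$A\subset E$ be sets of edges, thought of as those cut by an earlier and by a later
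time. For a component $S$ of $T\setminus E$,
\begin{equation}\label{eq:discrete}
\sum_{A\subset E}(-1)^{|E\setminus A|}\,\ind{S\text{ is a component of }T\setminus A}
=\ind{\text{every edge of }E\text{ touches }S}.
\end{equation}
The left side involves only the genealogy, while the right side says how the pieces
fit together. Summing over $E$ and $S$, we learn the number of ways to remove
disjoint pendant subtrees of prescribed sizes. If $T$ is rooted at its centroid,
these numbers count antichains. Their generating polynomial factorizes over the
branches at the root, and the tree can be read off recursively.

In the continuum the alternating sum becomes an analytic continuation, in which the
cuts run forwards for a time $s$ and then backwards to time zero. The recursion has
no base case, and we replace it by a decomposition along heavy paths which halves
the masses at each step.

\subsection{Other inverse problems for trees}

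For a finite tree, the laws of the component sizes at single times are equivalent
to the chromatic symmetric function. Whether this determines the tree is a question
of Stanley~\cite{Stanley}, which remains open. Greven, Pfaffelhuber and
Winter~\cite[Remark 3.3]{GPW2} conjectured that a measured tree is determined by
the joint law of the lengths spanned by a growing sample, and proved this for
ultrametric spaces. Their conjecture amounts to observing a single branch of the
cut-tree. Evans and Lanoue~\cite{EL} and Lin~\cite{Lin} have partial results, but it
too is open, even for finite trees. We observe more than either problem allows,
namely all the fragments at two times, and we do not settle them.

For finite \emph{rooted} trees, many generating polynomials are known to be complete
invariants by unique factorization \cite{GM,Liu,AMZ,Burghart}.
Section~\ref{sec:poly} is a continuum version of that idea, and our polynomial is a
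weighted form of Liu's~\cite{Liu}. Alternating sums were used to extract subtree
counts from component sizes by Martin, Morin and Wagner~\cite{MMW}. The closest
earlier result on stability is due to Berzunza Ojeda, Holmgren and
Th\'evenin~\cite{BHT}, who show that convergence of plane trees is equivalent to
convergence of their lamination-valued fragmentations. Laminations, like routings,
record how the fragments are joined.

\subsection{Outline}

Section~\ref{sec:prelim} introduces trees, fragmentations and cut-trees.
Section~\ref{sec:general} proves the reconstruction theorem, and
Section~\ref{sec:stab} its stability. Section~\ref{sec:random} treats random trees,
and Section~\ref{sec:q} lists some open questions.

\section{Trees and their fragmentations}\label{sec:prelim}

\subsection{Measured $\R$-trees}

By a \emph{tree} we mean a triple $\rT=(T,d,\mu)$, where $(T,d)$ is a complete
separable $\R$-tree and $\mu$ is a Borel probability measure which is not carried
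by a proper closed subtree. The last condition only discards parts of $T$ which no
sample can detect. It implies that every component of $T\setminus\{x\}$ has positive
mass. We say that $\rT$ has \emph{full support} if every non-empty open set has
positive mass, as is the case for Brownian and stable trees. Isometries of trees
are required to preserve the measure, and the root if there is one.

We write $\seg xz$ for the segment from $x$ to $z$, and $\lambda$ for the length
measure, which is carried by countably many segments. There are countably many
branchpoints, so $\lambda$-almost every point has degree two and is not an atom of
$\mu$.

Throughout, $(U_i,i\ge1)$ is an i.i.d.\ sample from $\mu$. The law of the matrix
$(d(U_i,U_j))$ determines $\rT$, and Gromov--Prokhorov convergence to a tree is
equivalent to convergence in law of this matrix. The same is true for laws of random
trees \cite{GPW1,Lohr}, and for rooted trees if the root is added to the sample. A
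Gromov--Prokhorov limit of trees satisfies the four-point condition, and so spans a
tree~\cite{Evans}.

Suppose that $\rT$ has a root $\rho$. Let $T_x=\{z:x\in\seg\rho z\}$ be the subtree
above $x$, and put $m(x)=\mu(T_x)$. A \emph{branch at $x$} is a component $B$ of
$T_x\setminus\{x\}$. As $z$ descends to $x$ along a segment in $B$, the sets $T_z$
increase to $B$, so
\begin{equation}\label{eq:branch}
m(z)\uparrow\mu(B)>0.
\end{equation}
For $\epsilon>0$, the subtree $\{m\ge\epsilon\}$ is bounded and has at most
$1/\epsilon$ points at each height, so
\begin{equation}\label{eq:finite}
\lambda\{m\ge\epsilon\}<\infty.
\end{equation}
A \emph{centroid} is a point $x$ such that all components of $T\setminus\{x\}$ have
mass at most $1/2$.

\begin{lem}\label{lem:centroid}
The centroids form a non-empty bounded segment $K$. Every point strictly between
its ends has degree two, and splits $T$ into two parts of mass $1/2$.
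\end{lem}

\begin{proof}
Choose any root. The set $\{m>1/2\}$ is a bounded segment starting at the root. Its
upper end has $m\ge1/2$, and is a centroid by \eqref{eq:branch}.

Let $x\ne z$ be centroids. The complement of the component of $T\setminus\{x\}$
containing $z$ has mass at least $1/2$, and so does the set obtained by exchanging
$x$ and $z$. These sets are disjoint, so the rest of $T$ has no mass. Hence each
point strictly between $x$ and $z$ has degree two, splits $T$ into halves, and is a
centroid. Finally, a closed ball of mass greater than $1/2$ contains every centroid.
\end{proof}

\subsection{Fragmentation}

Let $\cP$ be a Poisson process on $T\times[0,\infty)$ with intensity
$\lambda\otimes\dd t$, independent of the sample. Let $\tau(x,z)$ be the first time
at which a cut falls on $\seg xz$. Then
\begin{equation}\label{eq:ultra}
\tau(x,z)\ge\min(\tau(x,w),\tau(w,z))\qquad\text{for all }x,w,z\in T.
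\end{equation}
The \emph{fragments} at time $t$ are the classes of the relation $\tau(x,z)>t$. We
write $F(t)$ for their masses in decreasing order, and $\Pi(t)$ for the partition of
$\N$ in which $i$ and $j$ share a block when $\tau(U_i,U_j)>t$. The fragment of $x$
has mass $\mu_x(t)=\mu\{z:\tau(x,z)>t\}$.

\begin{lem}\label{lem:positive}
Let $x\in T$, and let $O$ be a Borel set which meets every ball around $x$ in
positive mass. Then almost surely $\mu\{z\in O:\tau(x,z)>t\}>0$ for all $t$. In
particular, almost surely $\mu_{U_i}(t)>0$ for all $i$ and $t$, and $\Pi(t)$ has no
singletons.
\end{lem}

\begin{proof}
The proportion of the mass of $O\cap B(x,\eta)$ still joined to $x$ at time $t$ lies
in $[0,1]$ and has mean at least $e^{-t\eta}$. It is therefore positive with
probability at least $e^{-t\eta}$. Let $\eta\downarrow0$.
\end{proof}

Let $R_n$ be the subtree spanned by $U_1,\ldots,U_n$. We view it as a finite graph
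whose vertices are these points and its branchpoints, and give the vertex $U_i$ the
label $i$. An edge $e$ has a length $|e|$ and splits $[n]=\{1,\ldots,n\}$ into two
non-empty sets. Distinct edges give distinct splits. For $r_{ij}\ge0$,
\begin{equation}\label{eq:joint}
\p{\tau(U_i,U_j)>r_{ij}\text{ for all }i<j\le n\mid R_n}
=\exp\Big(-\sum_e|e|\max_{i<j:\ e\subset\seg{U_i}{U_j}}r_{ij}\Big).
\end{equation}
The length of the edge which splits $b$ from $[n]\setminus b$, taken to be zero if
there is no such edge, is
\[
\tfrac12\min_{i,j\in b,\ k,l\notin b}
\big(d(U_i,U_k)+d(U_j,U_l)-d(U_i,U_j)-d(U_k,U_l)\big)^+ .
\]
So the right side of \eqref{eq:joint} is a bounded continuous function of the
distance matrix. This proves the following.

\begin{lem}\label{lem:forward}
If random trees $\rT_n$ converge in law to $\rT$, then the arrays
$(\tau(U_i,U_j))_{i<j}$ converge in law, and the finite-dimensional laws of $\Pi_n$
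converge to those of $\Pi$. This also holds jointly for two conditionally
independent processes of cuts observed on the same sample.
\end{lem}

\subsection{The cut-tree}

Put $\ell(x)=\int\tau(x,z)\,\mu(\dd z)=\int_0^\infty\mu_x(t)\,\dd t$. We call $\rT$
\emph{admissible} if $\ell(U_1)<\infty$ almost surely, which is the condition under
which cut-trees are constructed in \cite{ADG}. It forces $\mu$ to be non-atomic, and
it holds whenever $\E{\ell(U_1)}=\E{1/d(U_1,U_2)}$ is finite.

For admissible $\rT$, consider in $L^1(\mu)$ the curves
\[
r\mapsto\min(\tau(x,\cdot),r),\qquad r\in[0,\infty],
\]
one for each $x$ with $\ell(x)<\infty$. Each traces a geodesic of length $\ell(x)$
from $0$. By \eqref{eq:ultra}, the curves of $x$ and $z$ agree until $r=\tau(x,z)$,
and their later increments have disjoint supports. The closure of their union is
therefore a separable $\R$-tree. Root it at $0$, and give it the image $\nu$ of $\mu$
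under $x\mapsto\tau(x,\cdot)$. The \emph{cut-tree} $\rC$ is the part spanned by the
root and the support of $\nu$.

The images of the $U_i$ form an i.i.d.\ sample from $\nu$. The $i$th image has height
$\ell(U_i)$, and the most recent common ancestor of the $i$th and $j$th has height
\[
H_{ij}=\int_0^{\tau(U_i,U_j)}\mu_{U_i}(t)\,\dd t.
\]
Thus $\rC$ is the cut-tree of \cite{BM,ADG}. With this description, no compactness
is needed to define $\nu$.

As observed in \cite{ADG}, the cut-tree remembers the times of the cuts. Let
$\nu_i(h)$ be the asymptotic frequency of $\{k:H_{ik}>h\}$. By
Lemma~\ref{lem:positive}, the function $h(t)=\int_0^t\mu_{U_i}(r)\,\dd r$ is strictly
increasing, so $\nu_i(h(t))=\mu_{U_i}(t)$. Hence, almost surely, for $i\ne j$,
\begin{equation}\label{eq:time}
\tau(U_i,U_j)=\int_0^{H_{ij}}\frac{\dd h}{\nu_i(h)},
\qquad\text{and }\nu_i(h)>0\text{ for some }h>H_{ij}.
\end{equation}
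In particular, the law of $\rC$ determines the law of $\Pi$.

\section{Reconstruction from the law: general theory}\label{sec:general}

In this section all trees are deterministic.

\subsection{Running the cuts backwards}

A \emph{limb} is one of the two components of $T\setminus\{x\}$, where $x$ is a point
of degree two, called its \emph{base}. Let $\Lambda$ be the measure on limbs obtained
by choosing the base according to $\lambda$ and counting both components. Let
$\cO_k$ be the set of $k$-tuples of pairwise disjoint limbs. Define $\sigma_k$ to be
the image of the restriction of $\Lambda^{\otimes k}$ to $\cO_k$ under
\[
(O_1,\ldots,O_k)\mapsto(\mu(O_1),\ldots,\mu(O_k))\in(0,1)^k.
\]

\begin{prop}\label{prop:limbs}
The laws of the pairs $(\Pi(s),\Pi(t))$, $0<s<t$, determine $\sigma_k$ for $k\ge3$.
For $k=1,2$, they determine its restriction to $\{m_1+\cdots+m_k<1\}$.
\end{prop}

\begin{proof}
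\emph{Step 1: continuation to $t=0$.} Fix $n$, and restrict all partitions to $[n]$.
Write $\beta\preceq\alpha$ if $\beta$ is finer than $\alpha$. Let $L(\alpha)$ be the
total length of those edges of $R_n$ which separate two elements of a block of
$\alpha$. For $\beta\preceq\alpha$ we have $L(\beta)\le L(\alpha)$ and, by
\eqref{eq:joint},
\begin{equation}\label{eq:laplace}
\p{\alpha\preceq\Pi(s),\ \beta\preceq\Pi(t)\mid R_n}=e^{-sL(\alpha)-(t-s)L(\beta)}.
\end{equation}
Taking expectations, we see that the given laws determine the Laplace transform,
and hence the law, of $(L(\alpha),L(\beta))$.

Let $g$ be a function on nested pairs of partitions. By M\"obius inversion in the
finite poset of such pairs, $g$ is a linear combination of the indicators appearing
in \eqref{eq:laplace}, with coefficients $c_{\alpha\beta}$ depending only on $g$. For
a set $A$ of edges, let $\pi_A$ be the partition of $[n]$ obtained by deleting $A$
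from $R_n$. Computing $\E{g(\Pi(s),\Pi(t))\mid R_n}$ in two ways gives
\begin{multline*}
\sum_{\beta\preceq\alpha}c_{\alpha\beta}\,e^{-sL(\alpha)-(t-s)L(\beta)}\\
=\sum_{A\subset E}g(\pi_A,\pi_E)\prod_{e\in A}(1-e^{-s|e|})
\prod_{e\in E\setminus A}(e^{-s|e|}-e^{-t|e|})\prod_{e\notin E}e^{-t|e|},
\end{multline*}
where $A$ and $E$ are the sets of edges cut by times $s$ and $t$. For fixed $R_n$
both sides are entire in $t$, so we may set $t=0$. With $p_e=1-e^{-s|e|}$, we obtain
\begin{equation}\label{eq:W}
W:=\sum_{\beta\preceq\alpha}c_{\alpha\beta}\,e^{-s(L(\alpha)-L(\beta))}
=\sum_E\Big(\prod_{e\in E}p_e\Big)\sum_{A\subset E}(-1)^{|E\setminus A|}g(\pi_A,\pi_E).
\end{equation}
The exponentials in the first sum are bounded and have known laws. So $\E W$ is
determined, for every $g$ and every $s>0$.

\smallskip
\emph{Step 2: the choice of $g$.} Write $[n]$ as a disjoint union of
$b_0,b_1,\ldots,b_k$, where $|b_i|=n_i\ge1$ for $i\ge1$. We assume either that $b_0$
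is a singleton, or that $b_0$ is empty and $k\ge3$. Let $\pi$ be the resulting
partition.

Let $N(A)$ be the number of components of the graph $R_n\setminus A$ whose set of
labels is exactly $b_0$. We claim that $g$ can be chosen so that, for every $E$,
\begin{equation}\label{eq:choice}
\sum_{A\subset E}(-1)^{|E\setminus A|}g(\pi_A,\pi_E)
=\ind{\pi_E=\pi}\sum_{A\subset E}(-1)^{|E\setminus A|}N(A).
\end{equation}
If $b_0$ is a singleton, take $g(\alpha,\beta)=\ind{b_0\in\alpha,\,\beta=\pi}$. If
$b_0$ is empty, take $g(\alpha,\beta)=-|\alpha|\ind{\beta=\pi}$, where $|\alpha|$ is
the number of blocks. In this case $N(A)=|A|+1-|\pi_A|$. Since $k\ge3$, the condition
$\pi_E=\pi$ forces $|E|\ge2$, and then the alternating sum of $|A|+1$ vanishes. This
proves \eqref{eq:choice}.

For a connected set $S$ of vertices, let $\inn S$ and $\partial S$ be the sets of
edges with respectively two ends and one end in $S$. Then $N(A)$ is the sum of
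$\ind{\partial S\subset A,\,A\cap\inn S=\emptyset}$ over those $S$ whose label set is
$b_0$. As in \eqref{eq:discrete},
\[
\sum_{A\subset E}(-1)^{|E\setminus A|}\ind{\partial S\subset A,\,A\cap\inn S=\emptyset}
=(-1)^{|E\cap\inn S|}\,\ind{\partial S\subset E\subset\partial S\cup\inn S}.
\]
Suppose that $\partial S\subset E\subset\partial S\cup\inn S$. Since $S$ has at most
one label, $\pi_E=\pi$ if and only if the sets of labels beyond the edges of
$\partial S$ are $b_1,\ldots,b_k$. At most one $S$ has this property. If there is
none then $W=0$. Otherwise, summing over $E$ in \eqref{eq:W} gives
\begin{equation}\label{eq:product}
W=\prod_{e\in\partial S}p_e\prod_{e\in\inn S}(1-p_e).
\end{equation}

\smallskip
\emph{Step 3: averaging over the sample.} For $O=(O_1,\ldots,O_k)\in\cO_k$, let $l(O)$
be the length of the subtree spanned by the $k$ bases, together with $U_j$ if
$b_0=\{j\}$. We claim that
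\begin{equation}\label{eq:integral}
W=s^k\int_{\cO_k}e^{-s\,l(O)}\prod_{i=1}^k\ind{\{j\le n:\,U_j\in O_i\}=b_i}\,
\Lambda^{\otimes k}(\dd O).
\end{equation}
Up to a null set, a limb has label set $b_i$ exactly when its base lies on the edge
$e_i$ which splits off $b_i$ and it lies on the side of $b_i$. If one of these edges
does not exist, both sides vanish. If all exist, they form $\partial S$, and limbs
based on them are automatically disjoint. Moreover, $l(O)$ is then the length of
$\inn S$ plus the distances from $S$ to the $k$ bases. Since
$s\int_0^{|e|}e^{-sr}\dd r=p_e$, we recover \eqref{eq:product}.

By Fubini's theorem,
\[
\E W=s^k\int_{\cO_k}w_s(O)\prod_{i=1}^k\mu(O_i)^{n_i}\,\Lambda^{\otimes k}(\dd O),
\]
where $w_s(O)=e^{-s\,l(O)}$ if $b_0$ is empty, and
$w_s(O)=\E{e^{-s\,l(O)}\ind{U_j\notin O_1\cup\cdots\cup O_k}}$ if $b_0=\{j\}$. The weight
$w_s$ does not depend on $n_1,\ldots,n_k$. Let $\sigma_{k,s}$ be defined in the same
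way as $\sigma_k$, but with this weight. We now know all the moments of the finite
measure $m_1\cdots m_k\,\sigma_{k,s}(\dd m)$ on $[0,1]^k$, and so we know $\sigma_{k,s}$.
As $s\downarrow0$, the weight increases to $1$ if $b_0$ is empty, and to
$1-\sum_i\mu(O_i)$ if $b_0$ is a singleton. Monotone convergence completes the proof.
\end{proof}

\subsection{The antichain polynomial}\label{sec:poly}

In a rooted tree, call $(x_1,\ldots,x_k)$ an \emph{antichain} if the subtrees
$T_{x_i}$ are pairwise disjoint. A \emph{test function} is a bounded Borel function
$y:[0,1]\to[0,\infty)$ which vanishes near $0$. For a Borel set $V\subset T$, define
\[
Z_V(y)=1+\sum_{k\ge1}\frac1{k!}\int_{V^k}
\ind{(x_1,\ldots,x_k)\text{ is an antichain}}\prod_{i=1}^ky(m(x_i))\,\lambda(\dd x_i).
\]
If $y$ vanishes on $[0,\epsilon]$ then only terms with $k\le1/\epsilon$ contribute,
and these are finite by \eqref{eq:finite}. So $Z_V$ is a polynomial on each finitely
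generated cone of test functions, and $Z_V\ge1$. If $V$ is a union of disjoint
branches $B$, then $Z_V(y)=\prod_BZ_B(y)$, and all but finitely many factors equal $1$.

\begin{lem}\label{lem:root}
Root $\rT$ at the midpoint of its segment $K$ of centroids. Then the measures in
Proposition~\ref{prop:limbs} determine $Z_T$.
\end{lem}

\begin{proof}
Let $\kappa_k$ be the image of $\lambda^{\otimes k}$, restricted to antichains, under
$(x_i)\mapsto(m(x_i))$. It suffices to find these measures, which live on
$(0,1/2]^k$. For almost every $x\notin K$, the limb above $x$ has mass $m(x)<1/2$ and
the other limb has mass greater than $1/2$. Hence $\kappa_k=\sigma_k$ on $(0,1/2)^k$.

For almost every $x\in K$ both limbs have mass $1/2$, so $K$ has length
$\gamma=\sigma_1(\{1/2\})/2$. On the set where exactly one coordinate equals $1/2$ and
the others are smaller, we have $\kappa_k=\sigma_k/2$. This is clear for $k=1$. For
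$k\ge2$, the points outside $K$ must all lie beyond the same end of $K$. The remaining
point then ranges over all of $K$ in the case of disjoint limbs, and over the opposite
half of $K$ in the case of antichains. Finally, two coordinates can equal $1/2$ only
if $k=2$, and $\kappa_2(\{(1/2,1/2)\})=\gamma^2/2$.
\end{proof}

We next show that $Z_T$ determines a rooted tree. In the following two lemmas, primed
and unprimed objects belong to two rooted trees $\rT'$ and $\rT$. The first lemma
takes the place of unique factorization.

\begin{lem}\label{lem:factor}
Let each of $V$ and $V'$ be a union of branches at a single point. If $Z_V=Z_{V'}$,
then there is a bijection $B\mapsto B'$ between their branches such that
$\mu(B)=\mu'(B')$ and $Z_B=Z_{B'}$.
\end{lem}

\begin{proof}
The linear term of $Z_V$ is $\int_Vy(m(x))\,\lambda(\dd x)$. By \eqref{eq:branch}, it
determines whether $V$ is empty and, if not, the largest mass $a$ of a branch of $V$.
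Let $B_1,\ldots,B_r$ and $B'_1,\ldots,B'_{r'}$ be the branches of mass $a$ in $V$ and
$V'$. Choose $b\in(a/2,a)$ larger than the masses of all the other branches. Put
$w_i=\lambda(B_i\cap\{m>b\})\in(0,\infty)$, and define $w_i'$ likewise.

Let $Y_b$ be the cone of test functions vanishing on $[0,a-b]$. If an antichain in
$B_i$ has a point with $m>b$, then all its other points have $m<a-b$. So, for
$y\in Y_b$ and $\theta\ge0$,
\[
Z_{B_i}(y+\theta\mathbf 1_{(b,a]})=Z_{B_i}(y)+\theta w_i,
\qquad
\frac{Z_V(y+\theta\mathbf 1_{(b,a]})}{Z_V(y)}
=\prod_{i=1}^r\Big(1+\frac{\theta w_i}{Z_{B_i}(y)}\Big).
\]
Compare the roots of this polynomial in $\theta$ with those obtained from $V'$. We find
that $r=r'$, and that for each $y\in Y_b$ there is a permutation $\varphi$ of $[r]$ with
\[
Q_\varphi(y):=\sum_{i=1}^r
\Big(\frac{Z_{B_i}(y)}{w_i}-\frac{Z_{B'_{\varphi(i)}}(y)}{w'_{\varphi(i)}}\Big)^2=0.
\]

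A single permutation works for all $y\in Y_b$. Otherwise, choose $y_\varphi$ with
$Q_\varphi(y_\varphi)\ne0$ for each $\varphi$. On the cone generated by the $y_\varphi$,
the $Q_\varphi$ would be non-zero polynomials whose product vanishes, which is
impossible. For such a permutation, taking $y=0$ gives $w_i=w'_{\varphi(i)}$, and so
$Z_{B_i}=Z_{B'_{\varphi(i)}}$ on $Y_b$.

Now let $b\uparrow a$ along a sequence. Some permutation occurs infinitely often, and
it works for every test function. We may therefore divide out the branches of mass
$a$ and repeat the argument. Every branch is eventually matched, because the masses
are positive and summable.
\end{proof}

Let $B$ be a branch at $x$, of mass $a$. The set $\{z\in B:m(z)>a/2\}$ is a non-trivial
bounded segment issuing from $x$. Together with its upper end, it forms the
\emph{heavy path} of $B$. We parametrize this path by distance from $x$, as
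$(z(h),0<h\le h_*)$. Let $V_h$ be the union of the branches at $z(h)$ which do not
meet the path. We have $m\le a/2$ on $V_h$, so each of these branches has mass at most
$a/2$.

\begin{lem}\label{lem:heavy}
Let $B$ and $B'$ be branches of mass $a$ with $Z_B=Z_{B'}$. Then $h_*=h'_*$, and for all
$h\in(0,h_*]$ we have $m(z(h))=m'(z'(h))$ and $Z_{V_h}=Z_{V'_h}$.
\end{lem}

\begin{proof}
Write $M(h)=m(z(h))$, which is non-increasing and left-continuous. Put
\[
G_h(y)=\prod_{u<h}Z_{V_u}(y),\qquad G(y)=\prod_{u\le h_*}Z_{V_u}(y).
\]
An antichain has at most one point on the heavy path. If that point is $z(h)$, the
others form an arbitrary antichain in $\bigcup_{u<h}V_u$. So, for test functions $y$
and $\phi$ vanishing outside $(0,a/2]$ and $(a/2,a]$ respectively,
\begin{equation}\label{eq:heavy}
Z_B(y+\phi)=G(y)+\int_0^{h_*}\phi(M(h))\,G_h(y)\,\dd h.
\end{equation}

Taking $\phi=0$ gives $G=G'$. Taking $y=0$ shows that $M$ and $M'$ send Lebesgue measure
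to the same measure on $(a/2,a]$. By monotonicity and left-continuity, $h_*=h_*'$ and
$M=M'$.

If $M(h_1)=M(h_2)$ with $h_1<h_2$, then $V_u$ and $V'_u$ are empty for $h_1\le u<h_2$,
since branches have positive mass. Thus $G_h(y)-G'_h(y)$ is a function of $M(h)$. By
\eqref{eq:heavy} it integrates to zero against every $\phi(M(h))$, so it vanishes almost
everywhere. It is a left-continuous step function, so it vanishes everywhere. Finally,
$Z_{V_h}=G_{h+}/G_h$ for $h<h_*$, and $Z_{V_{h_*}}=G/G_{h_*}$.
\end{proof}

\begin{prop}\label{prop:poly}
Two rooted trees with $Z_T=Z_{T'}$ are isometric.
\end{prop}

\begin{proof}
Match the branches at the two roots by Lemma~\ref{lem:factor}. For each matched pair,
Lemma~\ref{lem:heavy} identifies the heavy paths by an isometry which preserves $m$.
Lemma~\ref{lem:factor} then matches the branches attached at corresponding points of
these paths. Repeat this within each newly matched pair.

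After $j$ rounds, every point which has not been reached lies in a branch of mass at
most $2^{-j}$. The union of the maps is therefore a root-preserving isometry from
$\{m>0\}$ onto $\{m'>0\}$ which carries $m$ to $m'$. These subtrees are dense by
\eqref{eq:branch}, so the map extends to an isometry from $T$ onto $T'$. It preserves
the masses of the sets $T_x$ with $m(x)>0$. Together with the empty set these form a
$\pi$-system which generates the Borel $\sigma$-field, so the isometry sends $\mu$ to
$\mu'$.
\end{proof}

\subsection{Recovering $\rT$ from the law of $\rC$}

\begin{thm}\label{thm:main}
For any two trees $\rT$ and $\rT'$, the following are equivalent.
\begin{enumerate}
\item $\rT$ and $\rT'$ are isometric.
\item $(\Pi(s),\Pi(t))$ and $(\Pi'(s),\Pi'(t))$ have the same law for all $0<s<t$.
\end{enumerate}
If the trees are admissible, these statements hold if and only if their cut-trees have
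the same law, as rooted measured trees.
\end{thm}

\begin{proof}
Clearly (1) implies the other statements. Given (2), root both trees as in
Lemma~\ref{lem:root}. That lemma and Proposition~\ref{prop:limbs} give $Z_T=Z_{T'}$, and
(1) follows from Proposition~\ref{prop:poly}. Equality in law of the cut-trees implies
(2), by \eqref{eq:time}.
\end{proof}

\begin{cor}
A finite combinatorial tree is determined, up to isomorphism, by the law of its
unlabelled discrete cut-tree.
\end{cor}

\begin{proof}
Give the edges unit length, and let $\mu$ be uniform on the vertices. Given the discrete
cut-tree, its blocks have independent exponential lifetimes, with rate $j-1$ for a block
of $j$ vertices, and the $U_i$ are independent uniform leaves. So the law of $\Pi$ is
determined. An isometry which preserves $\mu$ is a graph isomorphism.
\end{proof}

Two times are needed in Theorem~\ref{thm:main}. Following Billera, Thomas and van
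Willigenburg~\cite{BTW}, consider two paths with unit edge lengths and vertex masses
\[
\tfrac19(1,2,1,3,2)\qquad\text{and}\qquad\tfrac19(1,3,2,1,2).
\]
They are not isometric. However, for each $j$, deleting $j$ of the four edges in all
possible ways gives the same multiset of ranked mass sequences for both. So $\Pi(t)$ has
the same law for the two paths at every time $t$.

\subsection{Recovering $\rT$ from the masses alone}

For trees with full support, the genealogy too may be discarded. We give ranked mass
sequences the supremum norm.

\begin{thm}\label{thm:masses}
Let $\rT$ have full support and let $\rT'$ be any tree. If $(F(s),F(t))$ and
$(F'(s),F'(t))$ have the same law for all $0<s<t$, then $\rT$ and $\rT'$ are isometric.
\end{thm}

\begin{proof}
First consider any tree, rooted at a centroid. For $x\in T^k$ and $A\subset[k]$, let
$F_A(x)$ be the ranked masses obtained by cutting at the points $x_i$, $i\in A$. Let
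$\phi$ be a bounded continuous function of two ranked sequences, which vanishes unless
the $(k+1)$th term of the second is at least $\epsilon$. For $\theta\in(0,1)$,
\begin{equation}\label{eq:small}
\lim_{t\downarrow0}t^{-k}\,\E{\phi(F(\theta t),F(t))}
=\frac1{k!}\int\sum_{A\subset[k]}\theta^{|A|}(1-\theta)^{k-|A|}
\phi(F_A(x),F_{[k]}(x))\,\lambda^{\otimes k}(\dd x).
\end{equation}
Indeed, to produce $k+1$ fragments of mass at least $\epsilon$, at least $k$ cuts must
fall in $\{m\ge\epsilon\}$. By \eqref{eq:finite}, more than $k$ fall there by time $t$
with probability $O(t^{k+1})$. The cuts elsewhere are independent of these, and the mass
they separate from the root has mean at most $\E{1-e^{-t\,d(\rho,U_1)}}$, which tends to
zero. Dominated convergence gives \eqref{eq:small}.

So the measures on the right of \eqref{eq:small} agree for $\rT$ and $\rT'$ on the set
where $F_{[k]}$ has $k+1$ positive terms. Taking $k=1$ shows that the image of $\lambda$
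under $m$ is the same for both trees. It has no atoms, because full support makes $m$
strictly decreasing along each segment leading away from the root.

In either tree, it follows that $1,m(x_1),\ldots,m(x_k)$ are linearly independent over
$\mathbb Q$ for almost every $x$. These numbers are sums of masses of the $k+1$ pieces,
so those masses are also linearly independent, and in particular positive. Hence the
mass of a piece is a term of $F_A(x)$ exactly when $A$ contains all the cuts on its
boundary. If there are $j$ such cuts, these sets $A$ have total weight $\theta^j$.

Now sum over the pieces whose mass is a term of both sequences, weighting each by a
symmetric function of the other $k$ masses. Integrate this against the measure in
\eqref{eq:small}, over the set where all pieces have mass at least $\epsilon$. The result
is a polynomial in $\theta$. Its coefficient of $\theta^k$ comes from the pieces which
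touch all $k$ cuts, that is, those whose complement consists of $k$ disjoint limbs.
Letting $\epsilon\downarrow0$ determines $\sigma_k$, and we conclude by
Lemma~\ref{lem:root} and Proposition~\ref{prop:poly}.
\end{proof}

\section{Stability of the reconstruction}\label{sec:stab}

We use the tightness criterion of \cite[Theorem 3 and Remark 3.2]{GPW1}. A sequence of
random metric measure spaces is tight in the Gromov--Prokhorov topology if and only if
the variables $d_n(U_1,U_2)$ are tight and, for every $\epsilon>0$,
\begin{equation}\label{eq:gpw}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\p{\mu_n(B(U_1,\epsilon))\le\delta}=0.
\end{equation}

Call a family of random partitions $(\Pi_\infty(t),t>0)$ \emph{proper} if $\Pi_\infty(1)$
almost surely has no singletons, and the probability that $1$ and $2$ share a block of
$\Pi_\infty(t)$ tends to one as $t\downarrow0$. The fragmentation of any random tree is
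proper, by Lemma~\ref{lem:positive} and \eqref{eq:joint}.

\begin{lem}\label{lem:tight}
Let $\rT_n$ be random trees. If $\Pi_n(t)$ converges in law for every $t>0$, and the
limits form a proper family, then $(\rT_n)$ is tight.
\end{lem}

\begin{proof}
The probability that $1$ and $2$ share a block of $\Pi_n(t)$ is
$\E{e^{-t\,d_n(U_1,U_2)}}$. So the distances are tight, by the continuity theorem for
Laplace transforms.

Fix $\epsilon,\eta>0$. Let $R$ be the subtree of $\rT_n$ spanned by $U_2,\ldots,U_N$. If
$d_n(U_1,R)>\epsilon$, then with conditional probability at least $1-e^{-\epsilon}$ the
set $\{1\}$ is a block of the restriction of $\Pi_n(1)$ to $[N]$. As the limit has no
singletons, we can choose $N$ so that $\limsup_n\p{d_n(U_1,R)>\epsilon}\le\eta$.

The length of $R$ is tight. So there is an integer $J$ such that, for every $n$, with
probability at least $1-\eta$ the $\epsilon$-neighbourhood of $R$ is covered by $J$ closed
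balls of radius $2\epsilon$. If one of these balls contains a point $u$ with
$\mu_n(B(u,5\epsilon))\le\delta$, then it has mass at most $\delta$. Since $U_1$ is
conditionally independent of $R$,
\[
\limsup_{n\to\infty}\p{\mu_n(B(U_1,5\epsilon))\le\delta}\le2\eta+J\delta.
\]
This gives \eqref{eq:gpw}.
\end{proof}

The first part of the next theorem is an analogue of L\'evy's continuity theorem. It can
be used without knowing the limiting tree in advance.

\begin{thm}\label{thm:cont}
Let $\rT_n$ and $\rT$ be deterministic trees.
\begin{enumerate}
\item The sequence $(\rT_n)$ converges if and only if $(\Pi_n(s),\Pi_n(t))$ converges in
law for all $0<s<t$, with proper limits. Its limit is $\rT$ if and only if the limiting
laws are those of $(\Pi(s),\Pi(t))$.
\item If $\rT$ has full support, then $\rT_n\to\rT$ if and only if $(F_n(s),F_n(t))$
converges in law to $(F(s),F(t))$ for all $0<s<t$.
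\item Suppose that all the trees are admissible. If $\rC_n\to\rC$ in law, then
$\rT_n\to\rT$. The converse holds if the variables $1/d_n(U_1,U_2)$ are uniformly
integrable.
\item Let $\rT$ be admissible. Let $\rT_n$ be a combinatorial tree with $n$ vertices, edge
lengths $1/a_n$ and the uniform measure on vertices, where $a_n/n\to0$. Give its discrete
cut-tree edge lengths $a_n/n$ and the uniform measure on leaves. If these cut-trees
converge in law to $\rC$, then $\rT_n\to\rT$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Necessity is Lemma~\ref{lem:forward}. Conversely, $(\rT_n)$ is relatively compact by
Lemma~\ref{lem:tight}. By Lemma~\ref{lem:forward}, each subsequential limit has the given
limiting laws, so by Theorem~\ref{thm:main} there is only one.

(2) In any tree, the ranked block frequencies of $\Pi(t)$ restricted to $[N]$ differ from
$F(t)$ by at most $N^{-1/2}$ in mean. So Lemma~\ref{lem:forward} gives necessity, for any
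limiting tree. Conversely, convergence in law of $F_n(t)$ implies that of $\Pi_n(t)$, by
the continuity of Kingman's correspondence~\cite[Chapter 2]{Pitman}. We then argue as in
(1), using Theorem~\ref{thm:masses} to identify the limit.

(3) If $\rC_n\to\rC$ in law, then the arrays $(H^n_{ij})$ converge in law. The function
$\nu^n_i$ is the tail function of the limiting empirical measure of the conditionally
i.i.d.\ sequence $(H^n_{ik},k\ne i)$. Finite samples approximate these measures uniformly
in $n$, so the measures converge jointly with the arrays. By Skorokhod's theorem, we may
assume that this convergence is almost sure.

Then $\nu_i^n(h)\to\nu_i(h)$ for almost every $h$. By the second assertion of
\eqref{eq:time}, the functions $\nu_i^n$ are eventually bounded below on $[0,H^n_{ij}]$ by
a positive random constant. So the integrals in \eqref{eq:time} converge, and the
separation times converge jointly in law. Their limits have no atoms at finite times, so
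(1) applies.

For the converse, recall that the distance between the $i$th and $j$th sampled points of
$\rC_n$ is $\int|\tau(U_i,z)-\tau(U_j,z)|\,\mu_n(\dd z)$, with a similar formula for
heights. Replace $\tau$ by $\min(\tau,r)$. The resulting integrals are approximated,
uniformly in $n$, by averages over finitely many sample points, so they converge jointly
in law by Lemma~\ref{lem:forward}. The truncation changes each distance by at most
$2\E{e^{-rD_n}/D_n}$ in mean, where $D_n=d_n(U_1,U_2)$. By uniform integrability, this tends
to zero as $r\to\infty$, uniformly in $n$.

(4) Define $H^n_{ij}$ and $\nu_i^n$ from the rescaled discrete cut-tree, and proceed as in
(3). Unless $U_i=U_j$, which has probability $1/n$, we now have
\[
\tau(U_i,U_j)=\sum_b\frac{a_n\xi_b}{|b|-1},
\]
where the sum is over the blocks $b$ containing both points, and the $\xi_b$ are standard
exponential variables independent of each other, of the cut-tree and of the sample. There
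are $1+nH^n_{ij}/a_n$ terms, and the ratios $|b|/n$ are eventually bounded below. So the
conditional mean is $\int_0^{H^n_{ij}}\dd h/\nu^n_i(h)+o(1)$, and the conditional variance
is $O(a_n/n)$. The separation times again converge, and (1) applies.
\end{proof}

\section{The case of random trees}\label{sec:random}

Theorem~\ref{thm:main} applies to each realization of a random tree $\rT$, so the
conditional law of the fragmentation given $\rT$ determines $\rT$. We now ask what the
unconditional law reveals.

\subsection{Non-Brownian trees with a Brownian cut-tree}

Let $\rT$ be the Brownian CRT, coded by twice a standard excursion, and let $\mathbb B$ be
its law. Sample $u$ and $v$ from $\mu$, independently of each other, of the $U_i$ and of the
cuts, and put $D=d(u,v)$. The components of $T\setminus\seg uv$ have distinct masses, which
sum to one. List them as $B_1,B_2,\ldots$ in decreasing order of mass, and let $B_j$ be
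attached at distance $X_j$ from $u$.

We use the following consequence of the Bismut decomposition and of re-rooting
invariance~\cite[Section 4]{DLG}. Given $D$ and the rooted measured trees $(B_j)$, the
positions $X_j$ are independent and uniform on $[0,D]$.

If $D>1$, let $\chi(u,v)$ be the sign of the permutation which puts $X_1,X_2,X_3,X_4$ in
increasing order. Otherwise, let $\chi(u,v)=0$. Reversing four objects is an even
permutation, so $\chi(u,v)=\chi(v,u)$. Define
\[
f(\rT)=\iint\chi(u,v)\,\mu(\dd u)\,\mu(\dd v)\in[-1,1].
\]
The proof below rests on the fact that reversing two or three objects is an odd
permutation. The same parity explains why $x_1x_2x_3x_4+x_4x_3x_2x_1$ is not a Jordan
polynomial~\cite{Cohn}.

\begin{thm}\label{thm:fake}
The measures $(1+\theta f)\,\dd\mathbb B$, $\theta\in[-1,1]$, are distinct probability
measures. The process $\Pi$ has the same law under all of them. In particular, under each
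of them, $F$ is the Aldous--Pitman fragmentation and the cut-tree is a Brownian CRT.
\end{thm}

\begin{proof}
Let $G$ be a bounded measurable function of the array $(\tau(U_i,U_j))$. We first show that
\begin{equation}\label{eq:orth}
\E{\chi(u,v)\,G}=0.
\end{equation}
Condition on $D$, on the trees $B_j$, and on the cuts and sample points within them.
Identify $\seg uv$ with $[0,D]$. What remains random is the sequence $(X_j)$ and the Poisson
process of cuts on $[0,D]$.

Let $t_0$ be the first time at which a cut separates two of $X_1,\ldots,X_4$. Just before
$t_0$, these four points lie in a single interval between cuts (or ends of $[0,D]$), and the
new cut divides that interval in two. Let $I$ be the part which contains three of the four
points or, if both contain two, the part which contains $X_1$. Reflect the open interval $I$
about its midpoint, moving all the $X_j$ and all the cuts which lie in it.

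This operation leaves $t_0$ and $I$ unchanged, so it is an involution. To see that it
preserves the law, list the cuts on $[0,D]$ in order of arrival. Fix $N$, and fix one of the
two intervals created by the $N$th cut. Given the first $N$ cuts, the $X_j$ and the later cut
locations are independent and uniform, so reflecting this interval preserves their law. It
also preserves the event that $t_0$ is the time of the $N$th cut and $I$ is this interval.
These events partition the probability space.

The reflection reverses two or three consecutive points among $X_1,\ldots,X_4$, so it changes
the sign of $\chi(u,v)$. On the other hand, it does not change the time at which any $X_i$ is
separated from any $X_j$. If both lie in $I$, or both lie outside, the same cuts lie between
them before and after the reflection. If exactly one lies in $I$, they are separated by time
$t_0$, by a cut at an end of $I$. The cuts inside $I$ arrive later and play no role, while the
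cuts outside $I$ which lie between the two points are unchanged. So all the times
$\tau(U_i,U_j)$ are preserved, and \eqref{eq:orth} follows.

Given $\rT$, the pair $(u,v)$ is independent of $G$. Hence $\E{f(\rT)G}=0$. Taking $G=1$ shows
that $(1+\theta f)\,\dd\mathbb B$ is a probability measure, and general $G$ shows that the law of
$\Pi$ does not depend on $\theta$. The cut-tree is a function of the separation times, so it is
a Brownian CRT by the theorem of Bertoin and Miermont~\cite{BM}.

It remains to show that $f$ is not almost surely zero. With positive probability, $1<D<1.1$
and every $B_j$ has height less than $0.1$. Indeed, this occurs when the coding function is
uniformly close to a tent of height $1.05$, with $u$ sampled near its start and $v$ near its
peak. Choose $N\ge4$ with $\sum_{j>N}\mu(B_j)<\mu(B_4)$. With positive conditional probability,
we also have $X_1,\ldots,X_N\in(0.3,0.8)$.

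On this event, let $u'$ and $v'$ satisfy $d(u',v')>1$. Their projections onto $[0,D]$ are more
than $0.8$ apart, so one is below $0.3$ and the other is above $0.8$. Thus $B_1,\ldots,B_N$ are
components of $T\setminus\seg{u'}{v'}$, and every other component has mass less than $\mu(B_4)$.
It follows that $\chi(u',v')=\chi(u,v)$, and so $|f(\rT)|=\mu^{\otimes2}\{d>1\}>0$.
\end{proof}

Consequently, a sequence of random trees whose cut-trees converge in law to the Brownian CRT
need not itself converge to the Brownian CRT.

\subsection{Recovering $\rT$ from two fragmentations}

Let $\cP$ and $\widetilde\cP$ be conditionally independent processes of cuts on $\rT$. Let $\Pi$
and $\widetilde\Pi$ be the partition-valued processes which they induce on the same sample
$(U_i)$. For an admissible tree, this pair is equivalent by \eqref{eq:time} to two cut-trees,
each marked with the images of the $U_i$. We shall see that either one supplies the routings
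of the other.

For $t\in\N$, define a graph $\Gamma_t$ on the blocks of $\Pi(t)$ as follows. Two distinct blocks
are adjacent if, for every $r\in\N$, some block of $\widetilde\Pi(r)$ meets both. Let
$\Delta_t(i,j)$ be the graph distance between the blocks containing $i$ and $j$.

\begin{thm}\label{thm:two}
Let $\rT$ be a random tree which almost surely has full support.
\begin{enumerate}
\item Almost surely, $d(U_i,U_j)=\lim_{t\to\infty}\Delta_t(i,j)/t$ for all $i,j$. In particular,
$\rT$ is almost surely a measurable function of $(\Pi,\widetilde\Pi)$, and this function does not
depend on the law of $\rT$.
\item Arbitrary random trees $\rT_n$ converge in law to $\rT$ if and only if the
finite-dimensional laws of $(\Pi_n,\widetilde\Pi_n)$ converge to those of $(\Pi,\widetilde\Pi)$.
\end{enumerate}
\end{thm}

\begin{proof}
First consider any tree. Almost surely, the cuts of the two processes fall at distinct points
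of degree two, none of which is a sample point. Join two fragments of $\cP$ at time $t$ when
exactly one cut separates them. This makes the fragments into a combinatorial tree. In it, the
distance between the fragments of $U_i$ and $U_j$ is the number $N_t(i,j)$ of cuts on
$\seg{U_i}{U_j}$ by time $t$.

If two fragments are separated by at least two cuts, then all paths between them share a segment
of positive length, which $\widetilde\cP$ eventually cuts. So $\Gamma_t$ is a subgraph of the tree
of fragments, and $\Delta_t(i,j)=N_t(i,j)$ whenever $\Delta_t(i,j)$ is finite. Given the tree and
the sample, $N_t(i,j)$ is a Poisson process of rate $d(U_i,U_j)$. The formula in (1) therefore holds
almost surely on the event that all the graphs $\Gamma_t$ are connected.

Now suppose that the tree has full support. Fix $t,r\in\N$, and let $x$ be a cut of $\cP$ made by
time $t$. By the Mecke formula, the other cuts of $\cP$ up to time $t$, together with those of
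$\widetilde\cP$ up to time $r$, may be treated as a Poisson process of intensity $(t+r)\lambda$. By
Lemma~\ref{lem:positive}, each of the two limbs at $x$ contains a set of positive mass which none of
these cuts separates from $x$. Each of these sets contains a sample point. The two points lie in
the fragments on either side of $x$, and in the same block of $\widetilde\Pi(r)$. Hence $\Gamma_t$ is
the whole tree of fragments, which proves (1).

Necessity in (2) is Lemma~\ref{lem:forward}. Conversely, $(\rT_n)$ is tight by
Lemma~\ref{lem:tight}. For any subsequential limit $\rT^*$, the pair of fragmentations has the same
law as $(\Pi,\widetilde\Pi)$. Its graphs $\Gamma_t$ are therefore almost surely connected, so the
formula in (1) holds for $\rT^*$ as well. Thus the distance matrices of $\rT^*$ and $\rT$ have the
same law, and so do the trees.
\end{proof}

\section{Questions and perspectives}\label{sec:q}

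\begin{enumerate}
\item Is one branch of the cut-tree enough? By \eqref{eq:joint}, the law of the process
$(\mu_{U_1}(t),t\ge0)$ is equivalent to the joint law of the lengths of $R_2,R_3,\ldots$. So this is
the conjecture of \cite{GPW2}. The sum \eqref{eq:W} involves all the fragments, and our argument does
not apply.
\item Does Theorem~\ref{thm:main} extend to cutting measures with atoms at branchpoints? A cut may then
create many fragments at once, and \eqref{eq:discrete} no longer shows which of them share a boundary
point.
\item Does Theorem~\ref{thm:masses} hold without full support?
\item Which random trees have a Brownian cut-tree? Is the Brownian CRT characterized by the joint law of
two conditionally independent cut-trees, when these are not marked by a common sample?
\item Our stability results concern genealogies which come from uniform cutting, in the
Gromov--Prokhorov topology. The aggregation process described at the end of \cite{ADG} calls for
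stability under more general perturbations of the cut-tree and its routings. Under what conditions
does this hold?
\end{enumerate}

\end{document}
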